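# Expansion Law of the Black Hole Universe with Λ

Claude

*Autonomous unpublished manuscript*

## Abstract

The expansion law of a cubic lattice of black holes with a cosmological constant $\Lambda$ is derived analytically. The effective scale factor $a$ is defined by the area of a face of the cubic box. An exact equation for $a$ is obtained, in which inhomogeneities appear only quadratically. For a box of side $2L$ that exceeds the de Sitter diameter and is much larger than the black hole mass $M$, we prove that the initial data of Yoo and Okawa exist and that $a$ obeys the flat dust Friedmann equation for all future time. The dust mass is computed, and it is shown to be constant up to a relative error $O(M^2/\Lambda L^4)$. For a box inside the Hubble radius, which includes the matter dominated era, the post-Newtonian expansion is carried to second order. On constant mean curvature slices, the dust term is found to be multiplied by $1-0.15215\,M/a+0.09155\,(M/a)^2$. Both coefficients are independent of $\Lambda$.

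## I. INTRODUCTION

A universe made of regularly arranged black holes was introduced by Lindquist and Wheeler in 1957 [1]. Such lattices have since become a standard test of whether strong local inhomogeneities change the global expansion (see Ref. [2] for a review). Exact initial data on the 3-sphere were studied in Ref. [3], and with a cosmological constant in Ref. [4]. Data in a periodic cubic box were constructed numerically in Ref. [5] and evolved in Refs. [6,7]. The cubic model is called the "black hole universe".

Yoo and Okawa [8] extended this model to $\Lambda>0$. They measured the scale factor by the area of a face of the box on geodesic slices. For one box size and three values of $\Lambda$, they found numerically that it is fitted well by the flat dust FLRW solution with two free parameters. On the analytic side, the Friedmann law was recovered at leading order in Ref. [9]. Sanghai and Clifton [10] obtained the first post-Newtonian correction, including $\Lambda$, and found that it resembles radiation with negative energy density. Hintz [11] constructed exact spacetimes with many black holes near the conformal boundary of de Sitter space, but did not study their expansion law. To our knowledge, no proof of the law for an exact solution has been published, and its correction is known only to first order.

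The purpose of this paper is to go beyond both limitations. For a box that contains the cosmological horizon, we prove the law of Ref. [8] for the same family of initial data and the same scale factor. The proof covers all future time, bounds the error, and leaves no parameter to be fitted. For a smaller box, we derive the law through second post-Newtonian order. This second result is a perturbative expansion, and we state its assumptions separately.

The technical problem is to extract a dust term from a solution which contains no matter. We use two identities. The first follows from the fact that a face is totally geodesic, which has been exploited before in Refs. [10,12]. We combine the Gauss equation, as in brane-world models [13], with an average of Buchert's type [14] over the face. The second is a Pohozaev identity [15], which expresses the black hole mass as an integral over the same face. The global existence argument follows the ideas of Friedrich [16,17] and Ringström [18].

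In Sec. II, the initial data are constructed and the mass identity is derived. The exact equation for the area of a face is given in Sec. III. In Sec. IV, we prove the expansion law for a large box. The post-Newtonian expansion is described in Sec. V, and Sec. VI summarizes the results.

We set the speed of light and Newton's constant to one. The constants in $O(\cdot)$, and those denoted by $C$, do not depend on $M$, $L$, $\Lambda$ or time.

## II. INITIAL DATA

### A. Constraint equations

We divide the Cartesian coordinates by $2L$. The box is then the unit cube with coordinates $\boldsymbol y$, opposite faces are identified, and the puncture is at the origin. We write

$$
r=|\boldsymbol y|,\qquad z=y^3,\qquad \mu=\frac{M}{2L},\qquad H=\sqrt{\Lambda/3}.
$$

The face $z=1/2$ is denoted by $F$. The symbols $\int$ and $\int_F$ denote coordinate integrals over the cube and over $F$.

The data of Ref. [8] have the form

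$$
\gamma_{ij}=(2L)^2\Psi^4\delta_{ij},\qquad
-2LK^i{}_j=\frac k3\delta_{ij}+\beta\Psi^{-6}T_{ij},\qquad k=k_\Lambda+\beta W. \tag{1}
$$

Here $k_\Lambda=6HL$, $\beta$ is a constant to be determined, and $T_{ij}=\partial_iY_j+\partial_jY_i-\frac23\delta_{ij}\partial_lY_l$. With $\varrho=(r-0.1\mu)/(1/2-0.2\mu)$, the profile is $W=[1-(1-\varrho)^6]^6$ for $0\le\varrho\le1$. It is zero for $\varrho<0$ and one for $\varrho>1$. Thus $W\le Cr^6$ and $|\nabla W|\le Cr^5$, and the derivatives of $W$ up to sixth order are bounded uniformly in $\mu$. Its mean is $\bar W=0.974\ldots+O(\mu)$.

The constraint equations are

$$
\partial_jT_{ij}=\frac23\Psi^6\partial_iW, \tag{2}
$$

$$
\triangle\Psi=U:=c\,\Psi^5-\frac{\beta^2}{8}|T|^2\Psi^{-7},\qquad c:=\frac{k^2-k_\Lambda^2}{12}. \tag{3}
$$

The condition $\Psi-\mu/2r\to1$ at the origin fixes the black hole mass to be $M$ [5,8].

We use two periodic potentials with zero mean, defined by

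$$
\triangle G=-4\pi(\delta^3-1),\qquad \triangle w=W-\bar W. \tag{4}
$$

Let us expand $G$ in the modes $e^{2\pi i\boldsymbol n\cdot\boldsymbol y}$ with $\boldsymbol n\in\mathbb Z^2$, and put $n=|\boldsymbol n|$ and $q=2\pi n$. For $0<z<1$, the coefficient is $2\pi\cosh q(z-\frac12)/[q\sinh(q/2)]$ if $n\ne0$, and $2\pi(z^2-z+\frac16)$ if $n=0$. Hence

$$
G|_F=-\frac\pi6+\sum_{\boldsymbol n\ne0}\frac{e^{2\pi i\boldsymbol n\cdot\boldsymbol y}}{n\sinh\pi n}. \tag{5}
$$

The following constant will appear repeatedly:

$$
\kappa_1:=\frac{3}{8\pi}\int_F|\nabla G|^2=\frac{3\pi}{2}\sum_{\boldsymbol n\ne0}\frac1{\sinh^2\pi n}\simeq0.15215. \tag{6}
$$

Since $1-W$ is spherical and supported in $r<1/2$, its exterior potential is that of a point source. Therefore, near $F$,

$$
w=\frac{1-\bar W}{4\pi}G+\text{const}. \tag{7}
$$

### B. Existence of solutions

We show that Eqs. (2) and (3) have a solution for every $\Lambda\ge0$ once $\mu$ is below a universal constant. Put

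$$
\Psi=1+u,\qquad u=\frac\mu2(G-G_*)+v,\qquad G_*:=\lim_{r\to0}\left(G-\frac1r\right).
$$

Let $v$ be continuous and have the symmetry of the cube, with $v(0)=0$ and $|v|\le C_0\mu$. For small $\mu$ we have $\Psi\ge1/2$ and $u=O(\mu/r)$, and $\Psi$ is bounded on the support of $W$. We define a new $v$ in three steps.

First, we solve Eq. (2) for $Y$. The kernel of this elliptic system consists of constant vectors, and the source has zero integral by reflection symmetry. Since $(\Psi^6-1)\nabla W=O(\mu)$ uniformly, the $L^p$ estimates give, in the supremum norm,

$$
T=T^0+O(\mu),\qquad T^0_{ij}:=\partial_i\partial_jw-\frac13(W-\bar W)\delta_{ij}. \tag{8}
$$

Integration by parts gives $\int|T^0|^2=\frac23\int(W-\bar W)^2$.

Second, Eq. (3) reads $\triangle v=U-2\pi\mu$. Its integrability condition is

$$
2k_\Lambda\beta I_1+\beta^2I_2=24\pi\mu, \tag{9}
$$

where

$$
I_1=\int W\Psi^5=\bar W+O(\mu),\qquad
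I_2=\int\left(W^2\Psi^5-\frac32|T|^2\Psi^{-7}\right)=\bar W^2+O(\mu).
$$

We take the unique positive root $\beta$. It satisfies $k_\Lambda\beta+\beta^2=O(\mu)$. Hence $|U|\le C\mu$, where $C$ is independent of $C_0$ for small $\mu$.

Third, we solve the Poisson equation with $v(0)=0$. For a sufficiently large $C_0$, the new $v$ obeys the same bound as the old one.

A change $\delta v$ alters $T$, $I_1$, $I_2$ and $\ln\beta$ by $O(\sup|\delta v|)$. It therefore alters $U$, and the new $v$, by $O(\mu\sup|\delta v|)$. The map is a contraction, and its fixed point is the desired solution, with $v=O(\mu)$ in $C^1$.

On any fixed region away from the puncture, interior elliptic estimates applied alternately to Eqs. (2) and (3) give

$$
u=O(\mu)\ \text{in }H^8,\qquad T-T^0=O(\mu)\ \text{in }H^6, \tag{10}
$$

where $H^s$ is the Sobolev norm.

If $HL>1$, Eq. (9) gives $\beta=O(\mu)$ and $k_\Lambda\beta=12\pi\mu/\bar W+O(\mu^2)$. Then $U=2\pi\mu W/\bar W+O(\mu^2)$, so that

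$$
u=\frac\mu2G+\frac{2\pi\mu}{\bar W}w+\text{const}+O(\mu^2) \tag{11}
$$

in $H^8$ away from the puncture.

### C. Mass as an integral over a face

Let us consider the current associated with dilations,

$$
\boldsymbol J=\left(\boldsymbol y\cdot\nabla\Psi+\frac\Psi2\right)\nabla\Psi-\frac{\boldsymbol y}{2}|\nabla\Psi|^2-\frac{\boldsymbol y}{6}c\,\Psi^6+\frac{k_\Lambda\beta}{24}\,T\cdot\boldsymbol y. \tag{12}
$$

The divergence of the first two terms is $(\boldsymbol y\cdot\nabla\Psi+\Psi/2)\triangle\Psi$. By Eqs. (2) and (3), all terms proportional to $k_\Lambda\beta$ cancel, and

$$
\nabla\cdot\boldsymbol J=-\frac{\beta^2}{8}\left(\boldsymbol y\cdot\nabla\Psi+\frac\Psi2\right)|T|^2\Psi^{-7}-\frac{\beta^2}{72}\Psi^6\,\boldsymbol y\cdot\nabla W^2. \tag{13}
$$

Using Eq. (8) and $\int\boldsymbol y\cdot\nabla W^2=3\int(1-W^2)$, we find

$$
\int\nabla\cdot\boldsymbol J=-\frac{\beta^2}{24}(1-\bar W^2)+O(\beta^2\mu).
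$$

The outward flux through a shrinking sphere around the puncture tends to $-\pi\mu$. On $F$ we have $W=1$, and reflection symmetry gives $\partial_z\Psi=T_{z1}=T_{z2}=0$. All six faces carry the same flux. The divergence theorem then yields

$$
\pi\mu=\frac32\int_F|\nabla\Psi|^2+\frac{k_\Lambda\beta}{12}\int_F\Psi^6P+\frac{\beta^2\bar W^2}{24}+O(\beta^2\mu), \tag{14}
$$

where $P:=1-\frac32\Psi^{-6}T_{zz}$. With $\triangle_F=\partial_1^2+\partial_2^2$, Eq. (8) gives

$$
P=\bar W+\frac32\triangle_Fw+O(\mu). \tag{15}
$$

## III. AREA OF A FACE

### A. Exact expansion law

No smallness is assumed in this subsection. The reflection in $F$ extends to an isometry of the spacetime. Its fixed set, the world volume of $F$, is totally geodesic. By the Gauss equation and $R_{\mu\nu}=\Lambda g_{\mu\nu}$, this $(2+1)$-dimensional spacetime has the constant scalar curvature $4\Lambda-2\Lambda=2\Lambda$.

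We write its metric as $-N^2dt^2+q_{AB}dy^Ady^B$. Let $\theta_{AB}=\partial_tq_{AB}/2N$, with trace $\theta$, and let $R_q$ and $D_A$ be the scalar curvature and covariant derivative of $q_{AB}$. Then

$$
R_q+\theta^2+\theta_{AB}\theta^{AB}+\frac2N\partial_t\theta-\frac2ND^2N=2\Lambda. \tag{16}
$$

As in Refs. [6,8], the effective scale factor is $a=\sqrt{\mathcal A}$, where $\mathcal A$ is the proper area of $F$. The average with respect to the proper area is denoted by $\langle\cdot\rangle$. We define the time $\tau$ by $d\tau=\langle N\rangle dt$, and denote $d/d\tau$ by a dot. The effective mass $m$ and the inhomogeneous part $s$ of the expansion are defined by

$$
\left(\frac{\dot a}{a}\right)^2=\frac\Lambda3+\frac{8\pi m}{3a^3},\qquad s^A{}_B=\theta^A{}_B-\frac{\dot a}{a}\delta^A{}_B. \tag{17}
$$

The flat dust FLRW law is the statement that $m$ is constant.

On geodesic slices we have $N=1$, $\dot{\mathcal A}/\mathcal A=\langle\theta\rangle$ and $\ddot{\mathcal A}/\mathcal A=\langle\dot\theta+\theta^2\rangle$. Since $F$ is a torus, the Gauss–Bonnet theorem gives $\langle R_q\rangle=0$. Equation (16) then becomes $\ddot{\mathcal A}/\mathcal A=\Lambda+\langle\det\theta^A{}_B\rangle$. Using $\langle\operatorname{tr}s\rangle=0$, we obtain the exact law

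$$
2\frac{\ddot a}{a}+\frac{\dot a^2}{a^2}-\Lambda=\langle\det s\rangle,
\qquad\text{that is,}\qquad
\dot m=\frac{3}{8\pi}a^2\dot a\,\langle\det s\rangle. \tag{18}
$$

The effective pressure is thus $-\langle\det s\rangle/8\pi$. It is quadratic in the inhomogeneity of the face, however strong the field is inside the box. Moreover, for any periodic function $\varphi$,

$$
\int_F\det(\partial_A\partial_B\varphi)=0. \tag{19}
$$

A potential flow on the face therefore gives no pressure at quadratic order. This is a two-dimensional form of the Buchert–Ehlers theorem [19].

Equation (18) also determines the late-time law for any $L/M$, provided the face approaches de Sitter space at the usual rate $s=O(a^{-2})$ [20]. In that case $dm/da=O(a^{-2})$, so $m$ converges with an error $O(1/a)$. In particular, no curvature term appears in Eq. (17).

For later use, we also record the average of Eq. (16) on slices with uniform $\theta$:

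$$
2\langle N\rangle\langle N^{-1}\rangle\frac{d}{d\tau}\frac{\dot a}{a}+3\frac{\dot a^2}{a^2}-\Lambda=\langle|D\ln N|^2\rangle-\frac12\langle|s|^2\rangle. \tag{20}
$$

### B. Initial value of the effective mass

We evaluate $m$ on the geodesic slicing that starts from the data of Sec. II. From Eq. (1), $2L\theta=\frac23(k_\Lambda+\beta P)$ on $F$. With $\hat a:=a/2L=(\int_F\Psi^4)^{1/2}$, Eq. (17) gives

$$
\frac{\pi m(0)}{2L}=\hat a^3\left(\frac{k_\Lambda\beta}{12}\langle P\rangle+\frac{\beta^2}{24}\langle P\rangle^2\right).
$$

Subtracting this from Eq. (14) and using $\langle P\rangle=\bar W+O(\mu)$, we find

$$
\frac{\pi[M-m(0)]}{2L}=\frac32\int_F|\nabla u|^2+\frac{k_\Lambda\beta}{12}\int_F\Psi^4P\,(\Psi^2-\hat a)+O(\beta^2\mu). \tag{21}
$$

Every term on the right is $O(\mu^2)$, so $m(0)=M[1+O(\mu)]$ for all $\Lambda\ge0$. In addition, $2Ls_{AB}=\beta[\partial_A\partial_Bw+O(\mu)]$ in an orthonormal frame. By Eq. (19), the initial ratio of effective pressure to density is $O(\mu)$, again for all $\Lambda\ge0$.

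For $HL>1$ we can go one order further, because $\beta^2\mu=O(\mu^3)$. Equations (7) and (11) give $u=\mu G/2\bar W+\text{const}+O(\mu^2)$ on $F$. We also have $\Psi^2-\hat a=2(u-\int_Fu)+O(\mu^2)$. By Eq. (15), the right-hand side of Eq. (21) is, up to $O(\mu^3)$,

$$
\frac32\int_F|\nabla u|^2-\frac{3\pi\mu}{\bar W}\int_F\nabla u\cdot\nabla w=\frac{3\mu^2}{8\bar W}\int_F|\nabla G|^2.
$$

Therefore

$$
m(0)=M\left[1-\frac{\kappa_1}{\bar W}\mu+O(\mu^2)\right]. \tag{22}
$$

## IV. TIME EVOLUTION

### A. Settings

In this section we fix any $\alpha>1$ and assume $HL\ge\alpha$. The constants may depend on $\alpha$. For small $\mu$, the condition $HL>1$ says that the outer cosmological horizon fits inside the box. We put

$$
\lambda=\frac1{2HL}\le\frac1{2\alpha},\qquad \omega=\lambda^2\mu.
$$

We use Gaussian coordinates based on the initial slice, together with a parallel propagated orthonormal frame $e_a$. Let $\Theta_{ab}=-K_{ab}$, let $\Gamma_{abc}=g(e_b,\nabla_{e_a}e_c)$, and let $E$ and $B$ be the electric and magnetic parts of the Weyl tensor. The structure equations and the Bianchi identities give

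$$
\begin{aligned}
\partial_\tau e&=-\Theta e, & \partial_\tau\Gamma&=-\Theta\Gamma+{*B}, & \partial_\tau\Theta&=H^2-\Theta^2-E,
\end{aligned}
$$

$$
\begin{aligned}
\partial_\tau E&=\operatorname{curl}B-(\operatorname{tr}\Theta)E+\Theta^{\rm TF}*E,\\
\partial_\tau B&=-\operatorname{curl}E-(\operatorname{tr}\Theta)B+\Theta^{\rm TF}*B.
\end{aligned}\tag{23}
$$

Here TF denotes the trace-free part, $*$ denotes a contraction with constant coefficients, and $(\operatorname{curl}E)_{ab}=\epsilon_{cd(a}D_{|c}E_{d|b)}$.

This is Friedrich's frame reduction in the geodesic gauge [17]. We use the following properties of it. It is symmetric hyperbolic, and its characteristic speeds do not exceed that of light. A solution whose initial values come from data satisfying the constraints solves the vacuum Einstein equations in the domain of dependence of those data.

Let us introduce $\eta=e^{-H\tau}$ and $\zeta=1-\eta$, and rescale the variables as

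$$
e_a=\frac{\eta}{2L}\hat e_a{}^i\partial_i,\quad \Gamma=H\eta\hat\Gamma,\quad \Theta=H(1+\eta^2\hat\Theta),\quad (E,B)=H^2\eta^3(\hat E,\hat B).
$$

With a prime for $\partial_\zeta$, the system becomes

$$
\begin{aligned}
\hat e'&=-\eta\hat\Theta\hat e,\qquad \hat\Gamma'=-\eta\hat\Theta\hat\Gamma+\eta\,{*\hat B},\qquad \hat\Theta'=-\hat E-\eta\hat\Theta^2,\\
\hat E'&=\lambda\operatorname{curl}_{\hat e}\hat B+\hat\Gamma*\hat B+\eta\hat\Theta*\hat E,\\
\hat B'&=-\lambda\operatorname{curl}_{\hat e}\hat E+\hat\Gamma*\hat E+\eta\hat\Theta*\hat B.
\end{aligned}\tag{24}
$$

In $\operatorname{curl}_{\hat e}$, the derivative $D_c$ is replaced by $\hat e_c{}^i\partial_i$. The infinite future is now $\zeta=1$, and the equations are regular there.

We choose constants with $1/2\alpha<\lambda_1<z_0<1/2$. On a slab slightly wider than $|z-\frac12|\le z_0$, we have $\hat e=\Psi^{-2}=1+O(\mu)$ and $\hat\Gamma=O(\mu)$ initially. The other initial values follow from Eq. (1) and the Gauss–Codazzi equations,

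$$
E=\operatorname{Ric}(\gamma)+(\operatorname{tr}\Theta)\Theta-\Theta^2-2H^2,\qquad B=\pm\operatorname{curl}\Theta.
$$

Since $\lambda\beta=(4\pi\omega/\bar W)[1+O(\mu)]$, Eqs. (8), (10) and (11) give, in $H^5$,

$$
\begin{aligned}
\hat\Theta&=4\pi\omega\left(\frac{\partial\partial w}{\bar W}+\frac13\right)+O(\omega\mu),\\
\hat E&=(\hat\Theta-2\lambda^2\partial\partial u)^{\rm TF}+O(\omega\mu)=-\omega\left(\partial\partial G-\frac{4\pi}{3}\right)+O(\omega\mu),\\
\hat B&=O(\omega\mu).
\end{aligned}\tag{25}
$$

The last line holds because the curl of a Hessian vanishes.

### B. Global solution near a face

Let $V=(\hat e-1,\hat\Gamma)$ and $Z=(\hat\Theta,\hat E,\hat B)$. We multiply their initial values by a smooth cutoff that equals one for $|z-\frac12|\le z_0$ and is supported in the wider slab. We then solve Eq. (24) on the whole torus.

Every term on the right of Eq. (24) contains a factor of $Z$ or its derivative. As long as $\|V\|_{H^5}+\|Z\|_{H^5}\le1$, the standard energy estimate [21] therefore gives

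$$
\frac{d}{d\zeta}\|Z\|_{H^5}\le C\|Z\|_{H^5},\qquad \frac{d}{d\zeta}\|V\|_{H^5}\le C\|Z\|_{H^5}.
$$

For small $\mu$, the solution exists on the whole interval $0\le\zeta\le1$, with

$$
\|Z\|_{H^5}\le C\omega,\qquad \|V\|_{H^5}\le C\mu. \tag{26}
$$

The coordinate speed of light is at most $\lambda(1+C\mu)<\lambda_1$. Hence the region $|z-\frac12|\le z_0-\lambda_1\zeta$ is not affected by the cutoff, and there the solution is the vacuum development of the data of Sec. II. This region contains $F$ for all $\tau\ge0$. Since $\hat e$ remains invertible, the geodesic slices never develop caustics.

Next, we compare $Z$ with the solution $Z_1$ of the linear system

$$
\hat\Theta'=-\hat E,\qquad \hat E'=\lambda\operatorname{curl}_0\hat B,\qquad \hat B'=-\lambda\operatorname{curl}_0\hat E,
$$

where $\operatorname{curl}_0$ is the flat curl. Its initial values are the leading terms of Eq. (25), with the same cutoff. The difference $Z-Z_1$ solves this system with sources of the form $V\partial Z$, $VZ$ and $ZZ$. By Eqs. (25) and (26), both the sources and the initial difference are $O(\omega\mu)$ in $H^4$. Thus $Z-Z_1=O(\omega\mu)$ in $H^4$, and hence pointwise.

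In the region above, $Z_1$ is explicit. The leading term of $\hat E$ is curl-free, so it stays constant and $\hat B$ stays zero. We obtain

$$
\hat\Theta=\omega\left[\partial\partial\varphi+\frac{4\pi}{3}\eta+O(\mu)\right],\qquad \varphi:=\frac{4\pi}{\bar W}w+\zeta G. \tag{27}
$$

### C. Cosmic expansion

By reflection symmetry, $e_1$ and $e_2$ remain tangent to $F$, so that $\theta_{AB}=\Theta_{AB}$. The area element of $F$ is $(2L/\eta)^2[1+O(\mu)]d^2y$, and $\dot a/a=H[1+O(\omega)]$. The spatially constant term in Eq. (27) drops out of $s$, which leaves

$$
s_{AB}=H\eta^2\omega\,[\partial_A\partial_B\varphi+O(\mu)].
$$

The leading part of $\langle\det s\rangle$ vanishes by Eq. (19), and hence $\langle\det s\rangle=O(H^2\eta^4\omega^2\mu)$. The exact law (18) now gives

$$
|\dot m|\le CL^3H^3\eta\,\omega^2\mu\le CM\lambda^2\mu^2H\eta.
$$

Since $\int_0^\infty H\eta\,d\tau=1$, we have $|m(\tau)-m(0)|\le CM\lambda^2\mu^2$.

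The FLRW solution with the constant mass $m(0)$ is

$$
a_{\rm FLRW}=a_{\rm f}\sinh^{2/3}\left[\tfrac12\sqrt{3\Lambda}\,(\tau+t_{\rm f})\right],\qquad a_{\rm f}^3=\frac{8\pi m(0)}{\Lambda}, \tag{28}
$$

where $t_{\rm f}$ is fixed by $a_{\rm FLRW}(0)=a(0)$. This is the fitting function of Ref. [8]. The rate $(H^2+8\pi m/3a^3)^{1/2}$ decreases with $a$. Therefore the growth rate of $|\ln(a/a_{\rm FLRW})|$ is at most

$$
\frac{4\pi|m(\tau)-m(0)|}{3Ha^3}\le CH\eta^3\lambda^4\mu^3.
$$

Integrating this and recalling Eq. (22), we have proved the following statement.

*For every $\alpha>1$ there are constants $\mu_0,C>0$ with this property. If $HL\ge\alpha$ and $M/2L\le\mu_0$, the initial data (1) exist, the geodesic slices of a face are regular for $0\le\tau<\infty$, and for all these times*

$$
\left|\frac{m(\tau)}{m(0)}-1\right|\le C\frac{M^2}{\Lambda L^4},\qquad
\left|\ln\frac{a}{a_{\rm FLRW}}\right|\le C\frac{M^3}{\Lambda^2L^7}. \tag{29}
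$$

*The amplitude in Eq. (28) satisfies*

$$
\left|\frac{\Lambda a_{\rm f}^3}{8\pi M}-1+\frac{\kappa_1}{\bar W}\frac{M}{2L}\right|\le C\frac{M^2}{L^2}. \tag{30}
$$

No restriction on $\Lambda M^2$ is needed. The dust term itself shifts $\ln a$ from its de Sitter value by an amount of order $M/\Lambda L^3$, and the error in Eq. (29) is smaller by a factor $M^2/\Lambda L^4$. A radiation-like term of post-Newtonian size would change $m$ by a fraction of order $M/L$. Equation (29) shows that no such term occurs on these slices.

## V. BOX INSIDE THE HUBBLE RADIUS

### A. Post-Newtonian settings

When the box is inside the Hubble radius, the face is in causal contact with the black hole, and the argument of Sec. IV does not apply. We treat this case by expanding in $\epsilon=M/a$, under the usual post-Newtonian assumptions:

1. In the weak-field region, the metric has an expansion in $\epsilon$ whose coefficients vary on the Hubble time scale. There are no free gravitational waves.
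2. Near the hole, it matches the Kottler solution of mass $M$ with tidal perturbations. Cubic symmetry allows only multipoles $l\ge4$. Their effect on the mass is far beyond the order considered, so $M$ is constant.

Geodesic slices may form caustics in this regime. We therefore use constant mean curvature slices, with $K_{ij}=-\mathcal H(t)\gamma_{ij}+A_{ij}$ and $A_{ij}$ trace-free. Near the hole, they are matched to the Kottler slices with $A_{ij}=0$ [8,22]. The spatial coordinates are fixed by the transverse-traceless gauge [23],

$$
\gamma_{ij}=b(t)^2\Psi^4(\delta_{ij}+f_{ij}),\qquad \partial_jf_{ij}=f_{ii}=0.
$$

We normalize $b$ so that the expansion coefficients of $u=\Psi-1$ have zero mean, and choose $t$ so that $d\ln b/dt=\mathcal H$. Let

$$
h^2=\mathcal H^2-\frac\Lambda3,\qquad \nu=\frac{3}{8\pi}h^2b^2.
$$

At first order, the Hamiltonian constraint gives $u=\nu G/2$, and matching gives $\nu=M/b$. The momentum constraint makes $A_{ij}$ transverse. The equation for $\partial_t\gamma_{ij}$ then shows that the shift vanishes and that $A^i{}_j=-\partial_tf_{ij}/2$. Its trace gives

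$$
N=1+2\frac{d\ln\Psi}{d\ln b}. \tag{31}
$$

The trace-free evolution equation is

$$
(\partial_t^2+3\mathcal H\partial_t-b^{-2}\triangle)f_{ij}=2b^{-2}[\partial_i\partial_j(N+2u)]^{\rm TF}+O(\nu^2b^{-2}).
$$

Since $\nu\propto1/b$ at this order, Eq. (31) gives $N=1-2u$, and the first-order source cancels. By assumption 1, $f=O(\nu^2)$ and $A^i{}_j=O(\mathcal H\nu^2)$. The linear relations between $A_{ij}$, $f_{ij}$ and the shift persist at second order, and Eq. (31) holds up to $O(\nu^3)$.

The Hamiltonian constraint becomes

$$
\triangle\Psi=2\pi\nu\Psi^5+f_{ij}\partial_i\partial_ju+O(\nu^4). \tag{32}
$$

Transversality makes the planar mean of $f_{zz}$ independent of $z$. Cubic symmetry makes its mean over the box vanish. Hence $\int_Ff_{zz}=0$, and we obtain

$$
a^2=b^2\left[\int_F\Psi^4+O(\nu^3)\right],\qquad \frac{\dot a}{a}=\mathcal H\,[1+O(\nu^3)]. \tag{33}
$$

To this order the evolution runs through a one-parameter family of solutions of the constraints, as was anticipated in Ref. [5].

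### B. Friedmann equation to second order

We use the current (12) with $c=2\pi\nu$ and $T=0$. Its divergence is $\frac12f_{ij}\partial_i\partial_ju+O(\nu^4)$. The first term integrates to zero, because $f_{ij}$ is transverse and vanishes at the hole by symmetry.

On the Kottler slice, the areal radius $\varpi=br\Psi^2$ satisfies $(1+2r\partial_r\ln\Psi)^2=1-2M/\varpi+h^2\varpi^2$. This is equivalent to

$$
\frac Mb=-2r^2\partial_r\Psi\,(\Psi+r\partial_r\Psi)+\frac{4\pi}{3}\nu r^3\Psi^6.
$$

The right-hand side is exactly $-1/\pi$ times the flux of $\boldsymbol J$ through the sphere. No regularization of the mass is therefore needed, and

$$
\frac Mb=\nu\int_F\Psi^6+\frac3{2\pi}\int_F|\nabla u|^2+O(\nu^4). \tag{34}
$$

Let $m_h=3h^2a^3/8\pi$. Subtracting $m_h/b=\nu(\int_F\Psi^4)^{3/2}+O(\nu^4)$, we find

$$
\frac{M-m_h}{b}=\frac3{2\pi}\int_F|\nabla u|^2+6\nu\operatorname{Var}u+O(\nu^4), \tag{35}
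$$

where $\operatorname{Var}$ is the variance over $F$.

The solution of Eq. (32) is

$$
u=\frac\nu2G-\frac54\nu^2G_2+O(\nu^3),\qquad \triangle G_2=-4\pi G.
$$

The Fourier coefficients of $G_2$ are obtained from those of $G$ by applying $-4\pi\,\partial/\partial(q^2)$. On $F$, for $n\ne0$, they are $(1+\pi n\coth\pi n)/(2\pi n^3\sinh\pi n)$. We need the two sums

$$
S_1=\sum_{\boldsymbol n\ne0}\frac{\coth\pi n}{n\sinh^2\pi n}\simeq0.031709,\qquad
S_2=\sum_{\boldsymbol n\ne0}\frac{1}{n^2\sinh^2\pi n}\simeq0.031117.
$$

They converge exponentially, and the terms with $n^2\le10$ give the digits shown. In terms of them,

$$
\operatorname{Var}G=S_2,\qquad \int_F\nabla G\cdot\nabla G_2=2\pi(S_2+\pi S_1).
$$

Equation (35) becomes

$$
\frac{M-m_h}{b}=\kappa_1\nu^2-Q\nu^3+O(\nu^4),\qquad Q:=\frac94S_2+\frac{15\pi}{4}S_1. \tag{36}
$$

It remains to eliminate $b$ and $\nu$. Since $\int_FG=-\pi/6$, Eqs. (33) and (34) give, up to relative errors $O(\nu^2)$,

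$$
\frac Mb=\nu\left[1-\left(\frac\pi2-\kappa_1\right)\nu\right],\qquad
\frac ab=1-\frac\pi6\nu,\qquad
\nu=\epsilon\left[1+\left(\frac\pi3-\kappa_1\right)\epsilon\right]. \tag{37}
$$

Substituting these into Eq. (36), we arrive at

$$
\boxed{\;\left(\frac{\dot a}{a}\right)^2=\frac\Lambda3+\frac{8\pi M}{3a^3}\left[1-\kappa_1\frac Ma+\kappa_2\frac{M^2}{a^2}\right]+O\!\left(\frac{M^3}{a^3}\frac{\dot a^2}{a^2}\right)\;} \tag{38}
$$

with $\kappa_1\simeq0.15215$ from Eq. (6) and

$$
\kappa_2=Q-\kappa_1\left(\frac{5\pi}{6}-2\kappa_1\right)\simeq0.09155. \tag{39}
$$

Neither coefficient depends on $\Lambda$. The remainder is smaller than the $\kappa_2$ term when $\dot a\ll1$, which includes the matter dominated era and the transition to $\Lambda$ domination. The $\kappa_1$ term has the sign and scaling found in Ref. [10]. Its coefficient differs because the scale factor there is defined by the position of the center of a face.

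### C. Consistency checks

Equation (38) was obtained from the Hamiltonian constraint. It can be checked against the evolution equation (20), which we have not used. For $\mathcal H^2b^2=O(\nu)$, the contributions of $A_{ij}$ to that equation are $O(\nu^4/b^2)$, and it gives

$$
\frac{dm}{d\ln a}=\frac{3a}{8\pi}\left[\int_F|\nabla\ln N|^2+8\pi\nu\operatorname{Var}N+O(\nu^4)\right].
$$

With $\xi:=\pi-2\kappa_1$, Eq. (37) gives $d\nu/d\ln b=-\nu(1+\xi\nu/2)$. From Eq. (31), we then have

$$
\ln N=-\nu\left(1+\frac{\xi\nu}{2}\right)G+5\nu^2G_2+O(\nu^3).
$$

It follows that, to this order,

$$
\frac{dm}{d\ln a}=a\left[\kappa_1\nu^2(1+\xi\nu)-2Q\nu^3\right]=M(\kappa_1\epsilon-2\kappa_2\epsilon^2).
$$

This reproduces both coefficients.

There are two further checks. Direct matching at the hole gives $M/b=\nu(1+\nu G_*/2)$, so Eq. (37) requires $G_*=-\xi\simeq-2.8373$. This is the known value for the simple cubic lattice [24]. Also, the first-order term of Eq. (38) agrees with the rigorous result (22) when $\bar W$ is replaced by one, the value for a constant mean curvature slice.

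Finally, let us compare with Table I of Ref. [8]. The amplitudes fitted there correspond to $\Lambda a_{\rm f}^3/8\pi=0.991M$, $0.985M$ and $0.985M$. Those runs start at $a\simeq6M$, where the bracket in Eq. (38) is about $0.98$, and it rises to one afterwards. The slicings differ, so only the sign and size of the deviation can be compared, and these agree.

## VI. SUMMARY

In this work, the expansion law of the black hole universe with a cosmological constant has been derived analytically. The area of a face obeys the exact equation (18), in which the only departure from flat dust FLRW expansion is quadratic in the inhomogeneity of the face. The puncture initial data have been shown to exist for all $\Lambda\ge0$ and small $M/L$.

For a box that contains the cosmological horizon, the FLRW law has been proved for all future time, with the error bounds (29) and the amplitude (30). In this regime the dust term is small compared with $\Lambda$, and the error is small compared with the dust term.

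For a box inside the Hubble radius, the Friedmann equation (38) has been obtained through second post-Newtonian order. This result rests on the assumptions of Sec. V A; we have not proved that exact solutions stay close to the expansion during that era. Its coefficients are independent of $\Lambda$, and they are small because the inhomogeneous modes on a face are suppressed by $1/\sinh\pi n$. This accounts for the accuracy of the FLRW law even when the box is only a few times larger than the horizon.

## References

[1] R. W. Lindquist and J. A. Wheeler, Rev. Mod. Phys. **29**, 432 (1957).

[2] E. Bentivegna, T. Clifton, J. Durk, M. Korzyński and K. Rosquist, arXiv:1801.01083.

[3] T. Clifton, K. Rosquist and R. Tavakol, Phys. Rev. D **86**, 043506 (2012).

[4] J. Durk and T. Clifton, arXiv:1610.05635.

[5] C.-M. Yoo, H. Abe, Y. Takamori and K. Nakao, Phys. Rev. D **86**, 044027 (2012).

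[6] C.-M. Yoo, H. Okawa and K. Nakao, Phys. Rev. Lett. **111**, 161102 (2013).

[7] E. Bentivegna and M. Korzyński, arXiv:1306.4055.

[8] C.-M. Yoo and H. Okawa, *Black Hole Universe with Λ*, arXiv:1404.1435.

[9] J.-P. Bruneton and J. Larena, Class. Quantum Grav. **29**, 155001 (2012).

[10] V. A. A. Sanghai and T. Clifton, arXiv:1503.08747; arXiv:1604.06345.

[11] P. Hintz, *Black hole gluing in de Sitter space*, arXiv:2001.10401.

[12] T. Clifton, D. Gregoris and K. Rosquist, Class. Quantum Grav. **31**, 105012 (2014).

[13] T. Shiromizu, K. Maeda and M. Sasaki, Phys. Rev. D **62**, 024012 (2000).

[14] T. Buchert, Gen. Relativ. Gravit. **32**, 105 (2000).

[15] S. I. Pohozaev, Sov. Math. Dokl. **6**, 1408 (1965).

[16] H. Friedrich, Commun. Math. Phys. **107**, 587 (1986).

[17] H. Friedrich, Class. Quantum Grav. **13**, 1451 (1996); H. Friedrich and A. D. Rendall, arXiv:gr-qc/0002074, Sec. 4.

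[18] H. Ringström, Invent. Math. **173**, 123 (2008).

[19] T. Buchert and J. Ehlers, Astron. Astrophys. **320**, 1 (1997).

[20] A. A. Starobinsky, JETP Lett. **37**, 66 (1983).

[21] T. Kato, Arch. Ration. Mech. Anal. **58**, 181 (1975).

[22] K. Nakao, K. Maeda, T. Nakamura and K. Oohara, Phys. Rev. D **44**, 1326 (1991).

[23] G. Schäfer and P. Jaranowski, Living Rev. Relativ. **21**, 7 (2018).

[24] H. Hasimoto, J. Fluid Mech. **5**, 317 (1959).
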